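\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbe}{\mathbf e}
\newcommand{\bbu}{\mathbf u}
\newcommand{\bbx}{\mathbf x}
\newcommand{\calH}{\mathcal H}
\newcommand{\pf}{\mathrm{PF}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ent}{\mathrm{ent}}

\title[Face numbers of matroid polytopes]{Face Numbers of Matroid Polytopes and Truncated Parking Function Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $f$-vector of a matroid base polytope need not be unimodal, which answers a question of Ferroni and Schr\"oter. The failure is as extensive as possible up to a constant factor: for paving matroids on $n$ elements, linearly many consecutive face numbers can be put in any prescribed order. The same holds for the simple polymatroids obtained by truncating disjoint faces of a parking function polytope. In the opposite direction, we prove that the $f$-vector of every matroid polytope increases strictly on its first quarter, as Bj\"orner conjectured for all polytopes, and that the $f$-vector of every generalized permutohedron increases strictly on its first two ninths.
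\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ be a nondecreasing submodular function on the subsets of $[n]:=\{1,\dots,n\}$ with $\rho(\emptyset)=0$, and write $\bbx(X):=\sum_{i\in X}x_i$ for $\bbx\in\R^n$. The \emph{polymatroid} of $\rho$ is the polytope
\[\{\bbx\in\R^n_{\ge0}\mid \bbx(X)\le\rho(X)\text{ for all }X\subseteq[n]\},\]
and its face on which $\bbx([n])=\rho([n])$ is the \emph{base polytope} of $\rho$. Two special cases will concern us. When $\rho$ is the rank function of a matroid, the base polytope is called a \emph{matroid polytope}. When $\rho(X)$ is the sum of the $|X|$ largest entries of a nondecreasing vector $\bbu\in\R^n_{\ge0}$, the polymatroid is the \emph{parking function polytope} $\pf(\bbu)$.

We denote by $f_j(P)$ the number of $j$-dimensional faces of a polytope $P$. The \emph{$f$-vector} $(f_0(P),f_1(P),\dots)$ is \emph{unimodal} if it weakly increases up to some index and weakly decreases afterwards.

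The faces of these polytopes have been enumerated in several settings. Postnikov, Reiner and Williams \cite{PRW} expressed the $h$-polynomials of simple generalized permutohedra through descents. Liu and Thawinrak \cite{LT} determined the face posets of all parking function polytopes and the $h$-polynomials of the simple ones. They also placed these polytopes among the deformations of the stellahedron, which are the polymatroids up to translation \cite{EHL}. Ferroni and Schr\"oter \cite{FS} computed the $f$-vectors of split matroid polytopes. They asked whether the $f$-vector of every matroid polytope is unimodal, or even log-concave, and confirmed this by computer for several families of small matroids.

For arbitrary polytopes, unimodality was disproved by Bj\"orner \cite{Bj81} and by Billera and Lee \cite{BL}; see also \cite[Section 8.6]{Zi}. The standard counterexamples come from the $g$-theorem or from gluing polytopes together, and neither method respects the restrictions on the edge directions of a polymatroid. Bj\"orner \cite{Bj94} later conjectured that every $f$-vector increases on its first quarter and decreases on its last quarter.

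\medskip\noindent\textbf{Main contributions.}
We answer the question of Ferroni and Schr\"oter in the negative. Proposition~\ref{prop:sixty} gives a counterexample on $60$ elements that can be checked by hand. Our main result says that, on an interval of linear length, the order of the face numbers is subject to no restriction at all.

\begin{thm}\label{thm:main}
Let $n$ be sufficiently large, and let $L=\lfloor n/10^7\rfloor$. There is an integer $a$ with $0.49n<a<0.5n$ such that, for every ordering $l_1,\dots,l_L$ of $\{0,\dots,L-1\}$, the inequalities
\[f_{a+l_1}(R)<f_{a+l_2}(R)<\dots<f_{a+l_L}(R)\]
hold for some polytope $R$ of each of the following two kinds:
\begin{enumerate}
\item the base polytope of a connected paving matroid of rank $\lfloor n/2\rfloor$ on $[n]$;
\item a simple integral $n$-dimensional polymatroid, obtained from a parking function polytope $\pf(0,\dots,0,2,4,\dots,4)$ by truncating pairwise disjoint faces.
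\end{enumerate}
\end{thm}

In particular, these $f$-vectors can have linearly many peaks, which is the largest possible order of magnitude. We have not tried to optimize the constant $10^{-7}$. Our second result shows that such behavior cannot occur at the beginning of the $f$-vector. It establishes the increasing half of Bj\"orner's conjecture for all matroid polytopes.

\begin{thm}\label{thm:initial}
Let $P$ be a $d$-dimensional generalized permutohedron or polymatroid. Then
\[f_0(P)<f_1(P)<\dots<f_{\lfloor 2d/9\rfloor}(P).\]
If no $2$-face of $P$ is a hexagon, and in particular if $P$ is a matroid polytope, then
\[f_0(P)<f_1(P)<\dots<f_{\lfloor d/4\rfloor}(P).\]
\end{thm}

To prove Theorem~\ref{thm:main}, we make exponentially many disjoint cuts in a hypersimplex or in a parking function polytope. Almost all faces then lie on the new facets, so the $f$-vector is close to a mixture of binomial distributions, and we control its weights to exponential precision. We choose the weights so that the mixture is flat, and then perturb them slightly.

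Cutting a hypersimplex exponentially many times is the idea behind Ferroni's counterexamples to Ehrhart positivity \cite{Fe}. The contribution of the cuts to the $f$-vector is computed exactly, for all split matroids, in \cite{FS}; we only need an estimate, which we prove directly. The fact that a smooth mixture can oscillate on a scale much finer than its components has an analogue for Gaussian mixtures \cite{KK}. The form of Theorem~\ref{thm:main} is modeled on the theorem of Alavi, Malde, Schwenk and Erd\H{o}s on independent sets of graphs \cite{AMSE}. A different sequence attached to a matroid, the number of flats of each rank, was recently shown to be non-unimodal and to have many peaks \cite{DLW,DLLW}.

\subsection*{Paper organization}
After fixing notation in Section~\ref{sec:prelim}, we construct the two families of polytopes in Section~\ref{sec:trunc}, where we also give the example on $60$ elements. Section~\ref{sec:mix} treats binomial mixtures, and Section~\ref{sec:faces} proves Theorem~\ref{thm:main} and draws some consequences. Theorem~\ref{thm:initial} is proved in Section~\ref{sec:initial}, which does not depend on Sections~\ref{sec:trunc}--\ref{sec:faces}.

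\section{Preliminaries}\label{sec:prelim}

This section collects the standard facts used later. We refer to \cite{Zi} for polytopes and to \cite{Ox} for matroids.

\subsection{Polytopes}
All faces are nonempty, and a polytope counts as a face of itself. The \emph{$f$-polynomial} of $P$ is $f_P(t):=\sum_jf_j(P)t^j$. It is multiplicative under Cartesian products, and a simplex with $m$ vertices satisfies
\begin{equation}\label{eq:simplex}
t f_P(t)=(1+t)^m-1.
\end{equation}
A $d$-polytope is \emph{simple} if each vertex lies on exactly $d$ facets. In that case its \emph{$h$-polynomial} is defined by $h_P(1+t)=f_P(t)$. We write $\lin(F)$ for the linear space parallel to a face $F$, and $\|E\|$ for the sum of the absolute values of the coefficients of a polynomial $E$.

The \emph{hypersimplex} $\Delta_{r,n}$ is $\{\bbx\in[0,1]^n\mid\bbx([n])=r\}$. For $j\ge1$, a $j$-face of $\Delta_{r,n}$ is obtained by leaving $j+1$ coordinates free and fixing each of the others at $0$ or $1$, in such a way that the sum of the free coordinates lies between $1$ and $j$.

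\subsection{Generalized permutohedra}
A \emph{generalized permutohedron} is a polytope in $\R^n$ each of whose edges is parallel to some $\bbe_i-\bbe_j$. These are the translates of base polytopes. A polymatroid in $\R^n$ becomes a generalized permutohedron in $\R^{n+1}$ after appending the coordinate $-\bbx([n])$; see \cite{Fu,PRW}.

Let $F$ be a face of a generalized permutohedron. Join $i$ and $j$ whenever $F$ has an edge parallel to $\bbe_i-\bbe_j$, and call the connected components of the resulting graph on $[n]$ the \emph{blocks} of $F$. The following is the decomposition of a base polytope into connected components \cite[Section 3.3]{Fu}.

\begin{lem}\label{lem:blocks}
We have $\lin(F)=\{\bbx\mid\bbx(C)=0\text{ for every block }C\}$. Moreover, $F$ is the product, over its blocks $C$, of generalized permutohedra $F_C\subset\R^C$ with $\dim F_C=|C|-1$.
\end{lem}

A matroid on $[n]$ is connected if and only if its base polytope has dimension $n-1$.

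\subsection{Binomial coefficients}
Let $\ent(\alpha):=-\alpha\log_2\alpha-(1-\alpha)\log_2(1-\alpha)$. For $0<\alpha\le1/2$ and $0<m<n$ we have
\begin{equation}\label{eq:entropy}
\sum_{i\le\alpha n}\binom ni\le2^{\ent(\alpha)n},\qquad
\binom nm\ge\frac{2^{\ent(m/n)n}}{n+1}.
\end{equation}
We also use Hoeffding's inequality: the probability that $m$ tosses of a fair coin give at least $m/2+b$ heads is at most $e^{-2b^2/m}$ for $b\ge0$, and likewise for at most $m/2-b$ heads.

\section{Separated families and truncations}\label{sec:trunc}

In this section we attach two polytopes to a family of sets and estimate their face numbers. Fix integers $3\le r\le n-2$, and put $k:=n-r$.

\begin{defn}\label{def:separated}
A family $\calH$ of subsets of $[n]$ is \emph{$r$-separated} if $r\le|H|\le n-2$ for all $H\in\calH$, and $|H\cap H'|\le r-3$ for all distinct $H,H'\in\calH$. The \emph{excess} of $H$ is $|H|-r$. Writing $H^c:=[n]\setminus H$, we define
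\begin{align*}
P(\calH)&:=\{\bbx\in[0,1]^n\mid \bbx([n])=r,\ \ \bbx(H)\le r-1\text{ for all }H\in\calH\},\\
Q(\calH)&:=\{\bbx\in[0,4]^n\mid \bbx([n])\le4k+2,\ \ \bbx(H^c)\le4|H^c|-1\text{ for all }H\in\calH\}.
\end{align*}
In either polytope, the inequality indexed by $H$ is called a \emph{cut}, and the face on which it is tight is called the \emph{cap} of $H$.
\end{defn}

\begin{ex}
For the empty family, $P(\emptyset)$ is the hypersimplex $\Delta_{r,n}$. The polytope $Q(\emptyset)$ is $\pf(\bbu)$, where $\bbu=(0,\dots,0,2,4,\dots,4)$ has $k$ entries equal to $4$. It is one of the simple parking function polytopes of \cite{LT}.
\end{ex}

For $0\le s<h$, let $G_{h,s}:=\{\bbx\in[0,4]^h\mid\bbx([h])\le4s+3\}$.

\begin{lem}\label{lem:caps}
Let $\calH$ be $r$-separated. In both $P(\calH)$ and $Q(\calH)$, the caps are pairwise disjoint. If $H$ has size $h$ and excess $s$, then its cap is the product of a simplex with $n-h$ vertices and
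\begin{enumerate}
\item the hypersimplex $\Delta_{r-1,h}$, in the case of $P(\calH)$;
\item the polytope $G_{h,s}$, in the case of $Q(\calH)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H,H'\in\calH$ be distinct. If $\bbx\in P(\emptyset)$ had $\bbx(H)\ge r-1$ and $\bbx(H')\ge r-1$, then
\[\bbx(H\cap H')\ge2(r-1)-r>|H\cap H'|,\]
which is impossible. If $\bbx\in Q(\emptyset)$ had $\bbx(H^c)\ge4|H^c|-1$ and $\bbx(H'^c)\ge4|H'^c|-1$, then $|H^c\cup H'^c|\ge k+3$ would give $\bbx([n])\ge4(k+3)-2$, which is also impossible. Thus a point of $P(\emptyset)$ or $Q(\emptyset)$ at which one cut is tight satisfies all the other cuts strictly.

It follows that the caps are disjoint, and that each is the full intersection of $P(\emptyset)$ or $Q(\emptyset)$ with a hyperplane. In the first case this intersection is given by $\bbx(H)=r-1$ and $\bbx(H^c)=1$. In the second case, since $|H^c|=k-s$, it is given by $\sum_{i\in H^c}(4-x_i)=1$ and $\bbx(H)\le4s+3$.
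\end{proof}

\begin{prop}\label{prop:classes}
Let $\calH$ be $r$-separated.
\begin{enumerate}
\item $P(\calH)$ is the base polytope of a paving matroid of rank $r$ on $[n]$. This matroid is connected if $r|H|<(r-1)n$ for all $H\in\calH$.
\item $Q(\calH)$ is a simple integral polymatroid of dimension $n$. It is obtained from $Q(\emptyset)$ by truncating pairwise disjoint faces.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Add to $\calH$ all $(r-1)$-sets contained in none of its members. Every $(r-1)$-set then lies in exactly one set of the enlarged family, so this family is the set of hyperplanes of a paving matroid of rank $r$ \cite[Section 2.1]{Ox}. All proper flats outside $\calH$ are independent, so Edmonds' description of the base polytope by flats \cite{Ed} gives $P(\calH)$. If $r|H|<(r-1)n$ for all $H$, then the point $(r/n,\dots,r/n)$ satisfies all inequalities strictly, and $\dim P(\calH)=n-1$.

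(2) Let $\chi(X)=1$ if $X\supseteq H^c$ for some $H\in\calH$, and let $\chi(X)=0$ otherwise. The function
\[\rho(X):=\min\{4|X|-\chi(X),\,4k+2\}\]
is nondecreasing and vanishes at $\emptyset$, and $Q(\calH)$ consists of the points $\bbx\ge0$ with $\bbx(X)\le\rho(X)$ for all $X$. To prove that $\rho$ is submodular, it suffices to check
\[\rho(X\cup i)+\rho(X\cup j)\ge\rho(X)+\rho(X\cup\{i,j\})\]
for distinct $i,j\notin X$. If $|X|\ge k$, then both terms on the left equal the maximum value $4k+2$. If $|X|<k$, then $Y=X\cup\{i,j\}$ has at most $k+1$ elements, so it contains at most one set $H^c$. Hence $\chi$ is supermodular on the subsets of $Y$. So $4|\cdot|-\chi$ is nondecreasing and submodular there, and its minimum with a constant is submodular. Therefore $Q(\calH)$ is an integral polymatroid. It has dimension $n$ because $\rho(\{i\})>0$ for all $i$.

We next count the tight inequalities at a vertex. A vertex on no cap is a vertex of $Q(\emptyset)$. Either all its coordinates lie in $\{0,4\}$ and the bound on $\bbx([n])$ is not tight, or exactly one coordinate equals $2$ and that bound is tight. In both cases exactly $n$ inequalities are tight. For the same reason, exactly $h$ inequalities are tight at each vertex of $G_{h,s}$. By Lemma~\ref{lem:caps}, the tight inequalities at a vertex on the cap of $H$ are one cut, $n-h-1$ upper bounds indexed by $H^c$, and $h$ inequalities of $G_{h,s}$. So $Q(\calH)$ is simple.

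Finally, the vertices of $Q(\emptyset)$ have even coordinates. Hence the cut indexed by $H$ passes through none of them, and it removes exactly those on the face where $x_i=4$ for all $i\in H^c$. These faces are disjoint by the proof of Lemma~\ref{lem:caps}.
\end{proof}

The next lemma separates the faces on the caps from the others.

\begin{lem}\label{lem:count}
Let $R$ be $P$ or $Q$, and let $F_H$ be the cap of $H$ in $R(\calH)$. Then
\[f_j(R(\calH))=g_j+\sum_{H\in\calH}f_j(F_H),\]
where $g_j$ is the number of $j$-faces of $R(\emptyset)$ having a relative interior point that satisfies all cuts strictly. In particular, $0\le g_j\le2\cdot3^n$.
\end{lem}

\begin{proof}
The caps are disjoint faces of $R(\calH)$, so the sum counts the $j$-faces contained in a cap. At a relative interior point of any other face, all cuts are strict. Near such a point $R(\calH)$ coincides with $R(\emptyset)$. Hence the remaining faces correspond bijectively, with dimensions preserved, to the faces of $R(\emptyset)$ described in the statement. A face of $R(\emptyset)$ is determined by the state of each coordinate (minimal, maximal or free) and by whether the constraint on $\bbx([n])$ is tight. This gives the bound.
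\end{proof}

We can already disprove unimodality. The faces counted by $g_j$ are most numerous near $j=n/3$, while the faces on caps of excess $0$ are most numerous near $j=n/2$.

\begin{prop}\label{prop:sixty}
Let $n=60$, $r=30$, $B=2^{40}\binom{60}{20}$ and $\lambda=\lfloor B/\binom{60}{30}\rfloor$. There is a $30$-separated family $\calH$ consisting of $\lambda$ sets of size $30$, and every such family satisfies
\[f_{19}(P(\calH))>f_{23}(P(\calH))<f_{28}(P(\calH)).\]
\end{prop}

\begin{proof}
We have $4\cdot10^{27}<B<5\cdot10^{27}$ and $10^{17}<\binom{60}{30}<1.2\cdot10^{17}$, so $3\cdot10^{10}<\lambda<5\cdot10^{10}$. A given $30$-set meets exactly $1+30^2+\binom{30}2^2=190126$ sets of size $30$ in at least $28$ elements. Since $190126\lambda<\binom{60}{30}$, the family can be chosen greedily.

Each cap is a product of two simplices with $30$ vertices. Its $j$-faces correspond to pairs of nonempty subsets of two $30$-sets with total size $j+2$. By Lemma~\ref{lem:count},
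\[f_{28}\ge\lambda\left(\tbinom{60}{30}-2\right)>0.999B,\]
and
\[f_{23}\le2^{36}\tbinom{60}{24}+\lambda\tbinom{60}{25}
\le\left(\frac{37\cdot38\cdot39\cdot40}{2^4\cdot21\cdot22\cdot23\cdot24}+\frac{26\cdot27\cdot28\cdot29\cdot30}{31\cdot32\cdot33\cdot34\cdot35}\right)B<0.977B.\]

Now consider a $19$-face of $\Delta_{30,60}$ on which $i$ of the $40$ fixed coordinates equal $1$, where $13\le i\le27$. Its barycenter $\bbx$ has $20$ coordinates in $[3/20,17/20]$, so its $\ell_1$-distance from every $0/1$ vector is at least $3$. Its distance from the indicator vector of $H\in\calH$ is $2(30-\bbx(H))$, so $\bbx(H)<29$. Hence this face is counted by $g_{19}$. Since $\sum_{i\le12}\binom{40}i\le\frac{29}{17}\binom{40}{12}<10^{10}$, we obtain
\[f_{19}\ge\tbinom{60}{20}\left(2^{40}-2\cdot10^{10}\right)>0.98B.\qedhere\]
\end{proof}

For the general result we need caps of positive excess. Throughout the rest of the paper, we set
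\[\nu:=n\ \text{ when }R=P,\qquad\nu:=n+1\ \text{ when }R=Q.\]

\begin{lem}\label{lem:cappoly}
Let $H\in\calH$ have size $h$ and excess $s$, and let $V\ge\sum_{i\le s+1}\binom ni$. The cap $F_H$ of $H$ in $R(\calH)$ satisfies
\[t^2f_{F_H}(t)=\sum_{i=0}^s\binom hi(1+t)^{\nu-i}+E(t),\qquad \|E\|\le2^{h+1}V+2^{n-h+1}V^2.\]
\end{lem}

\begin{proof}
Consider a face of $\Delta_{r-1,h}$ of positive dimension, with $i$ coordinates fixed at $0$ and $b$ free coordinates. The free coordinates sum to $b+i-s-1$, so such a face exists exactly when $i\le s$ and $b\ge s+2-i$. It has dimension $b-1$. Adding the $\binom h{s+1}$ vertices, we get
\[tf_{\Delta_{r-1,h}}(t)=\sum_{i=0}^s\binom hi\Bigl((1+t)^{h-i}-\sum_{b\le s+1-i}\binom{h-i}bt^b\Bigr)+\binom h{s+1}t.\]

A face of $G_{h,s}$ has $i\le s$ coordinates fixed at $4$ and some number $b$ of free coordinates. For each choice of states there is one face, of dimension $b$, on which the bound on the sum is not tight. If $b\ge s+1-i$, there is also one face, of dimension $b-1$, on which it is tight. Hence
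\[tf_{G_{h,s}}(t)=\sum_{i=0}^s\binom hi\Bigl((1+t)^{h+1-i}-\sum_{b\le s-i}\binom{h-i}bt^b\Bigr).\]

In both cases the right side is $M(t)+E_0(t)$, where $M(t)=\sum_{i\le s}\binom hi(1+t)^{h+\nu-n-i}$. We have $\|M\|\le2^{h+1}V$ and $\|E_0\|\le2V^2$. By Lemma~\ref{lem:caps} and \eqref{eq:simplex},
\[t^2f_{F_H}(t)=\bigl(M(t)+E_0(t)\bigr)\bigl((1+t)^{n-h}-1\bigr),\]
and the lemma follows.
\end{proof}

\section{Binomial mixtures}\label{sec:mix}

Lemmas~\ref{lem:count} and~\ref{lem:cappoly} lead us to nonnegative combinations of the binomial distributions
\[p(m,j):=2^{-m}\binom mj.\]
We now show that such a combination can be flat on a long interval, apart from a small prescribed perturbation. The first step is an interpolation lemma in which the weights may have either sign.

\begin{lem}\label{lem:interpolate}
Let $J$ and $L$ be positive integers, and put $\Gamma:=(2J+1)4^L\binom{2J+L}L$. For all $y_0,\dots,y_{L-1}\in[-1,1]$ there are $\delta_0,\dots,\delta_{L-1}\in[-\Gamma,\Gamma]$ such that
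\[\sum_{b=0}^{L-1}\delta_b\,p(2J+b,J+l)=y_l\qquad\text{for }0\le l<L.\]
\end{lem}

\begin{proof}
Put $\mu_b:=\delta_b\,p(2J+b,J)$. Since $\binom m{J+l}\binom{J+l}l=\binom mJ\binom{m-J}l$, the required equations are
\[\sum_b\mu_b\binom{J+b}l=y_l\binom{J+l}l\qquad\text{for }0\le l<L.\]
With $Y(z):=\sum_{l<L}y_l\binom{J+l}lz^l$, they say that
\[(1+z)^J\sum_b\mu_b(1+z)^b\equiv Y(z)\pmod{z^L}.\]
Expand $Y(z)(1+z)^{-J}=\sum_{l\ge0}c_lz^l$. We obtain a solution by defining the $\mu_b$ through
\[\sum_b\mu_bu^b=\sum_{l<L}c_l(u-1)^l.\]

The coefficients of $Y(z)$ and of $(1+z)^{-J}$ are bounded in absolute value by those of $(1-z)^{-J-1}$ and $(1-z)^{-J}$, respectively. Hence $|c_l|\le\binom{2J+l}l$, and so $|\mu_b|\le2^L\binom{2J+L}L$. Finally, $p(2J,J)\ge1/(2J+1)$ and
\[\frac{p(2J+b,J)}{p(2J+b-1,J)}=\frac{2J+b}{2(J+b)}\ge\frac12\qquad\text{for }b\ge1.\]
Thus $p(2J+b,J)\ge2^{-L}/(2J+1)$ for $b<L$, which gives $|\delta_b|\le\Gamma$.
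\end{proof}

In the remainder of this section and in Section~\ref{sec:faces}, we assume that $n$ is sufficiently large and use the parameters
\begin{equation}\label{eq:parameters}
r:=\left\lfloor\frac n2\right\rfloor,\qquad
\sigma:=\left\lfloor\frac n{100}\right\rfloor,\qquad
J:=\left\lfloor\frac n2-\frac\sigma4\right\rfloor,\qquad
L:=\left\lfloor\frac n{10^7}\right\rfloor.
\end{equation}
Since $2J+L\le n$ and $\ln(4e\cdot10^7)<18.6$, the constant in Lemma~\ref{lem:interpolate} satisfies
\begin{equation}\label{eq:Gamma}
\Gamma\le n\left(\frac{4en}L\right)^L\le e^{2n/10^6}.
\end{equation}

\begin{prop}\label{prop:mixture}
Let $\nu\in\{n,n+1\}$ and $y_0,\dots,y_{L-1}\in[-1,1]$. There are $w_0,\dots,w_\sigma\in[1/2,3/2]$ such that
\[\Bigl|\sum_{i=0}^\sigma w_i\,p(\nu-i,J+l)-2-\frac{y_l}{2\Gamma}\Bigr|\le e^{-n/10^5}\qquad\text{for }0\le l<L.\]
\end{prop}

\begin{proof}
Toss a fair coin repeatedly. The probability that the $(j+1)$st head occurs at toss $m+1$ is $p(m,j)/2$. Therefore
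\begin{equation}\label{eq:two}
\sum_{m\ge0}p(m,j)=2.
\end{equation}
The terms with $m<\nu-\sigma$ add up to twice the probability of at least $j+1$ heads in $\nu-\sigma$ tosses. The terms with $m>\nu$ add up to twice the probability of at most $j$ heads in $\nu+1$ tosses. For $J\le j<J+L$, each of these events requires a deviation from the mean of at least $\sigma/4-L\ge n/401$. By Hoeffding's inequality,
\[\Bigl|\sum_{i=0}^\sigma p(\nu-i,j)-2\Bigr|\le4\exp\left(-\frac{2n^2}{401^2(n+2)}\right)\le e^{-n/10^5}.\]

The integers $2J,\dots,2J+L-1$ lie between $\nu-\sigma$ and $\nu$. Take $\delta_b$ from Lemma~\ref{lem:interpolate}. Set $w_i=1+\delta_b/(2\Gamma)$ if $\nu-i=2J+b$ with $0\le b<L$, and set $w_i=1$ otherwise. These weights have the required properties.
\end{proof}

\section{Face numbers}\label{sec:faces}

\subsection{Realizing a mixture}
We keep the parameters \eqref{eq:parameters} and put $A:=2^{1.7n}$. This number is chosen to be much larger than $3^n$, but small enough for the required number of caps to fit.

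\begin{prop}\label{prop:realize}
Let $R$ be $P$ or $Q$, and let $w_0,\dots,w_\sigma\in[1/2,3/2]$. There is an $r$-separated family $\calH$, all of whose members have excess at most $\sigma$, such that for all $j\ge0$
\[\Bigl|\frac{f_j(R(\calH))}A-\sum_{i=0}^\sigma w_i\,p(\nu-i,j+2)\Bigr|\le2^{-n/10}.\]
\end{prop}

\begin{proof}
Let $V:=\sum_{i\le\sigma+2}\binom ni$. Since $\ent(0.0101)<0.09$ and $\ent(0.51)>0.999$, the estimates \eqref{eq:entropy} give
\begin{equation}\label{eq:V}
V\le2^{0.09n},\qquad\binom n{r+s}\ge2^{0.99n}\quad\text{for }0\le s\le\sigma.
\end{equation}

We first decide how many sets of each size to use. For $0\le i\le s\le\sigma$, let
\[T_{is}:=2^{s-i}\binom{r+s}i\Big/\binom{r+s}s.\]
If $i<s$, then $\binom{r+s}i/\binom{r+s}{i+1}\le s/(r+1)\le1/50$. Hence $T_{ss}=1$ and $T_{is}\le25^{i-s}$, so $\sum_{s>i}T_{is}\le1/24$. The triangular system
\[\sum_{s=i}^\sigma T_{is}z_s=w_i\qquad(0\le i\le\sigma)\]
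has a unique solution. Downward induction on $i$ shows that $\frac12-\frac1{24}\cdot\frac32\le z_i\le\frac32$, so all the $z_i$ are positive. Put
\[\theta_s:=\frac1A\binom{r+s}s2^{\nu-s},\qquad N_s:=\lfloor z_s/\theta_s\rfloor.\]
As $2^s\le\binom{r+s}s\le V$, we have $2^{-0.7n}\le\theta_s\le2^{1-0.61n}$. In particular, $\sum_sN_s\le2^{0.71n}$.

We next choose $\calH$, with $N_s$ members of excess $s$ for each $s$. Suppose that $H$ and $H'$ both have excess at most $\sigma$ and that $|H\cap H'|\ge r-2$. Then $H\setminus H'$ and $H'\setminus H$ have at most $\sigma+2$ elements each. So every set that we choose excludes at most $V^2$ sets, itself included. At any stage at most $2^{0.71n}V^2\le2^{0.89n}$ sets are excluded, and by \eqref{eq:V} a set of each required size is still available. Thus a greedy choice yields an $r$-separated family.

It remains to estimate the face numbers. For every $H\in\calH$, the error term in Lemma~\ref{lem:cappoly} satisfies $\|E\|\le4\cdot2^{0.51n}V^2\le2^{0.7n}$. Comparing coefficients of $t^{j+2}$ and using Lemma~\ref{lem:count}, we obtain
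\[\Bigl|f_j(R(\calH))-\sum_{s=0}^\sigma N_s\sum_{i=0}^s\binom{r+s}i\binom{\nu-i}{j+2}\Bigr|\le2\cdot3^n+2^{1.41n}.\]
After division by $A$, the right side is at most $2^{1-0.115n}+2^{-0.29n}$, and the double sum becomes
\[\sum_{i=0}^\sigma w'_i\,p(\nu-i,j+2),\qquad\text{where }w'_i:=\sum_{s=i}^\sigma T_{is}N_s\theta_s.\]
Since $|N_s\theta_s-z_s|\le\theta_s$, we have $|w'_i-w_i|\le2^{2-0.61n}$. By \eqref{eq:two}, replacing each $w_i'$ by $w_i$ changes the last sum by at most $2^{3-0.61n}$. The total error is less than $2^{-n/10}$.
\end{proof}

Combining Propositions~\ref{prop:mixture} and~\ref{prop:realize} gives a quantitative form of the main theorem. Let $a:=J-2$, so that $0.49n<a<0.5n$.

\begin{thm}\label{thm:quant}
Let $R$ be $P$ or $Q$, and let $y_0,\dots,y_{L-1}\in[-1,1]$. There is an $r$-separated family $\calH$, all of whose members have excess at most $\sigma$, such that
\[\Bigl|\frac{f_{a+l}(R(\calH))}A-2-\frac{y_l}{2\Gamma}\Bigr|\le2e^{-n/10^5}\qquad\text{for }0\le l<L.\]
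\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:quant} with $y_{l_i}=i/L$ for $1\le i\le L$. Consecutive target values differ by $1/(2\Gamma L)$, which exceeds $4e^{-n/10^5}$ by \eqref{eq:Gamma}. Hence the face numbers of $R(\calH)$ are ordered as required. Every $H\in\calH$ has at most $0.51n$ elements, so $r|H|<(r-1)n$. By Proposition~\ref{prop:classes}, the polytopes $P(\calH)$ and $Q(\calH)$ are of the first and second kind, respectively.
\end{proof}

\subsection{Consequences}
A \emph{peak} of an $f$-vector is an index $j$ with $f_{j-1}<f_j>f_{j+1}$. In dimension at most $n$ there are at most $n/2$ peaks, so the following bound has the optimal order.

\begin{cor}
For all large $n$, there are a matroid polytope and a simple polymatroid in $\R^n$ whose $f$-vectors each have at least $\lfloor(L-1)/2\rfloor$ peaks.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:main}, list all even values of $l$ before all odd ones.
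\end{proof}

Monotonicity and concavity are expressed by linear inequalities whose coefficients sum to zero. No inequality of this type, however complicated, holds on our interval.

\begin{cor}
Let $n$ be large, and let $c_0,\dots,c_{L-1}$ be real numbers, not all zero, with $\sum_lc_l=0$. Then $\sum_lc_lf_{a+l}<0$ for some matroid polytope in $\R^n$ and for some simple polymatroid in $\R^n$.
\end{cor}

\begin{proof}
Take $y_l=-\operatorname{sign}(c_l)$ in Theorem~\ref{thm:quant}. Then
\[\frac1A\sum_lc_lf_{a+l}\le\left(2e^{-n/10^5}-\frac1{2\Gamma}\right)\sum_l|c_l|<0.\qedhere\]
\end{proof}

\begin{cor}
There are simple integral polymatroids, and hence simple generalized permutohedra, whose $h$-polynomials are not log-concave.
\end{cor}

\begin{proof}
The $h$-polynomial of a simple polytope has positive coefficients. If they are log-concave, then so are the coefficients of $h(1+t)=f(t)$ by \cite{Ho}, and the $f$-vector is unimodal. Now apply Theorem~\ref{thm:main}.
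\end{proof}

\section{The beginning of the \texorpdfstring{$f$}{f}-vector}\label{sec:initial}

We prove Theorem~\ref{thm:initial} by counting incidences between faces of consecutive dimensions. A face of a generalized permutohedron can have exponentially many facets, so we count only some of the incidences.

Let $P\subset\R^n$ be a $d$-dimensional generalized permutohedron. A block of a face is \emph{large} if it has at least two elements, and $\beta(F)$ denotes the number of large blocks of $F$. By Lemma~\ref{lem:blocks}, we have $\beta(F)\le\dim F$. The same lemma shows that if $F$ is a facet of a face $F'$, then the blocks of $F'$ are obtained by merging two blocks of $F$.

\begin{defn}
Let $F$ be a facet of a face $F'$. The pair $(F,F')$ is \emph{elementary} if at least one of the two merged blocks is a singleton. We write $U(F)$ for the number of elementary pairs with first entry $F$, and $D(F')$ for the number with second entry $F'$.
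\end{defn}

An elementary pair satisfies $\beta(F)\le\beta(F')$.

\begin{lem}\label{lem:up}
Every $j$-face $F$ of $P$ satisfies $U(F)\ge d-j-\beta(F)$.
\end{lem}

\begin{proof}
The $(j+1)$-faces $F'$ containing $F$ correspond to the extreme rays of the tangent cone of $P$ along $F$, taken modulo $\lin(F)$. This cone is pointed and has dimension $d-j$. So we may choose $d-j$ such faces for which the lines $\lin(F')/\lin(F)$ are linearly independent.

Each line is spanned by the image of a vector $\bbe_i-\bbe_{i'}$, where $i$ and $i'$ lie in the two merged blocks. By linear independence, the chosen pairs of blocks are the edges of a forest on the set of blocks of $F$. At most $\beta(F)$ edges of this forest join two large blocks, and all the other edges give elementary pairs.
\end{proof}

\begin{lem}\label{lem:down}
Let $c=3$ if no $2$-face of $P$ is a hexagon, and let $c=7/2$ otherwise. Every face $F'$ of $P$ satisfies $D(F')+\beta(F')\le c\dim F'$.
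\end{lem}

\begin{proof}
For a large block $C$ of $F'$, let $D_C$ count the elementary pairs $(F,F')$ whose merged blocks have union $C$. These faces $F$ correspond to distinct facets of the factor $F'_C$. Since $\dim F'=\sum_C(|C|-1)$, it suffices to prove that
\[D_C+1\le c(|C|-1).\]

Suppose that $\{i\}\subset C$ is one of the merged blocks. Then $x_i$ is constant on the facet $F$ but not on $F'$, so $F$ is the face of $F'$ on which $x_i$ is largest or smallest. Hence $D_C\le2|C|$, which proves the inequality when $|C|\ge4$. If $|C|=2$, then $F'_C$ is a segment and $D_C\le2$. If $|C|=3$, then $F'_C$ is a polygon isomorphic to a $2$-face of $P$. It has at most three edge directions, so $D_C\le6$, and $D_C\le5$ unless it is a hexagon. The inequality holds in each case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
A polymatroid is affinely isomorphic to a generalized permutohedron, so we may assume that $P$ is one. Take $c$ as in Lemma~\ref{lem:down}, and suppose that $j+1\le d/(c+1)$. Then $d-j>c(j+1)$. By Lemma~\ref{lem:up}, every $j$-face $F$ has $U(F)\ge d-2j>0$. Moreover, each elementary pair $(F,F')$ with $\dim F=j$ satisfies
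\[U(F)\ge d-j-\beta(F')>c(j+1)-\beta(F')\ge D(F').\]
Summing over these pairs, we conclude that
\[f_j(P)=\sum_{(F,F')}\frac1{U(F)}<\sum_{(F,F')}\frac1{D(F')}\le f_{j+1}(P).\]
The values $c=7/2$ and $c=3$ give the two ranges in the theorem. A $2$-face of a polytope with $0/1$ vertices has at most four vertices, so matroid polytopes have no hexagonal faces.
\end{proof}

\begin{rem}
We do not prove the decreasing half of Bj\"orner's conjecture for matroid polytopes. Our examples also use exponentially many cuts and break the symmetry of the coordinates. They therefore leave open whether the $f$-vectors of the parking function polytopes themselves, or of the base polytopes of representable matroids, are always unimodal.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AMSE} Y.~Alavi, P.~J. Malde, A.~J. Schwenk, and P.~Erd\H{o}s. The vertex independence sequence of a graph is not constrained. \emph{Congr. Numer.}, 58:15--23, 1987.

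\bibitem{BL} L.~J. Billera and C.~W. Lee. A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. \emph{J. Combin. Theory Ser. A}, 31:237--255, 1981.

\bibitem{Bj81} A.~Bj\"orner. The unimodality conjecture for convex polytopes. \emph{Bull. Amer. Math. Soc. (N.S.)}, 4:187--188, 1981.

\bibitem{Bj94} A.~Bj\"orner. Partial unimodality for $f$-vectors of simplicial polytopes and spheres. In \emph{Jerusalem Combinatorics '93}, Contemp. Math. 178, pages 45--54. Amer. Math. Soc., 1994.

\bibitem{DLLW} A.~Divoux, M.~Larson, C.~Lowen, and S.~Wang. Matroid flat counts can have many peaks. arXiv:2608.07342, 2026.

\bibitem{DLW} A.~Divoux, C.~Lowen, and S.~Wang. Matroid flat counts are not unimodal. arXiv:2607.22515, 2026.

\bibitem{Ed} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}, pages 69--87. Gordon and Breach, 1970.

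\bibitem{EHL} C.~Eur, J.~Huh, and M.~Larson. Stellahedral geometry of matroids. \emph{Forum Math. Pi}, 11:e24, 2023.

\bibitem{Fe} L.~Ferroni. Matroids are not Ehrhart positive. \emph{Adv. Math.}, 402:108337, 2022.

\bibitem{FS} L.~Ferroni and B.~Schr\"oter. Face enumeration for split matroid polytopes. \emph{Combin. Probab. Comput.}, 2025.

\bibitem{Fu} S.~Fujishige. \emph{Submodular Functions and Optimization}. Elsevier, second edition, 2005.

\bibitem{Ho} S.~G. Hoggar. Chromatic polynomials and logarithmic concavity. \emph{J. Combin. Theory Ser. B}, 16:248--254, 1974.

\bibitem{KK} N.~Kashyap and M.~Krishnapur. How many modes can a mixture of Gaussians with uniformly bounded means have? \emph{Inf. Inference}, 11, 2022.

\bibitem{LT} F.~Liu and W.~Thawinrak. Parking function polytopes. arXiv:2512.14199, 2025.

\bibitem{Ox} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

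\bibitem{PRW} A.~Postnikov, V.~Reiner, and L.~Williams. Faces of generalized permutohedra. \emph{Doc. Math.}, 13:207--273, 2008.

\bibitem{Zi} G.~M. Ziegler. \emph{Lectures on Polytopes}. Graduate Texts in Mathematics 152. Springer, 1995.

\end{thebibliography}

\end{document}
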